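\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{{\mathcal T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\ov}{\overline}
\newcommand{\stm}[1]{\par\vspace{3mm}\noindent{\bf #1.}\ }
\newcommand{\pf}[1][proof]{\par\vspace{3mm}\noindent{\sl #1:}\ }
\newcommand{\epf}{\hfill$\square$\par\vspace{2mm}}

\begin{document}

\title{Gorenstein spaces and fibres of finite formal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\'elix and Halperin proved that their invariant $\T$ is multiplicative in a fibration $F\to X\to Y$ if $H(F;\Q)$ is finite dimensional and $\pi_1(Y)$ acts nilpotently in it. We extend this to all fibres of finite type and finite formal dimension, over an arbitrary base. A correction appears, given by the rank $r$ of the connecting homomorphism on the odd rational homotopy of $Y$:
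$$\T(X)\cong\big(\T(Y)\otimes\T(F)\big)[-2r]$$
whenever $r=0$ or $\T(X)$ is bounded below. In particular, if $F$ and $X$ are Gorenstein then so is $Y$, although $F$ and $Y$ may be Gorenstein when $X$ is not. If either side of the uncorrected formula is non-zero and bounded below, that formula holds exactly when $F$ has finite formal dimension and $r=0$. We also obtain a product formula over any field for fibres with Noetherian cohomology that is finite over the cohomology of $X$.
\end{abstract}

\vspace{5mm}{\small{\bf Keywords:} Gorenstein spaces, formal dimension, fibrations, Sullivan models.}

\vspace{1cm}

An augmented differential graded algebra (dga) $A$ over a field $k$ has two homotopy invariants,
$$\G(A)=\Ext_A(k,A)\qquad\mbox{and}\qquad \T(A)=\Tor^A(k,A^\vee),$$
introduced respectively in \cite{gor} and \cite{FH}. Here Ext and Tor are the differential functors of Eilenberg and Moore, and $M^\vee$ is the graded dual of $M$. All degrees are upper degrees, and $M[n]^i=M^{i+n}$. For a based path connected space $X$ we write $\G(X)$ and $\T(X)$ for the invariants of $C^*(X;k)$, and $H(X)$ for its cohomology. The dga or the space is \emph{Gorenstein} if $\dim\G=1$. When the cohomology has finite type, $\G=\T^\vee$ (\cite[Proposition 1]{FH}).

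\stm{Definition} (\cite{gor}) The \emph{formal dimension} of $X$ is
$$\fd X=\sup\{\,n\mid \G(X)^n\neq 0\,\}\in\mathbb Z\cup\{\pm\infty\},$$
and similarly for a dga. It is \emph{finite} if it is an integer. If $H(X)$ has finite type, this means that $\T(X)$ is non-zero and bounded below.

\vspace{3mm}
Call a fibration $F\to X\to Y$ of based path connected spaces \emph{admissible} if each $H^i(F)$ is finite dimensional and is a nilpotent $\pi_1(Y)$-module. No finiteness is required of $X$ or $Y$. For $k=\Q$, the main theorem of \cite{FH} gives $\T(X)\cong\T(Y)\otimes\T(F)$ for admissible fibrations with $\dim H(F)<\infty$. Our purpose is to find out what happens when $H(F)$ is infinite dimensional.

\vspace{3mm}\emph{Unless another field is mentioned, $k=\Q$.}

\vspace{3mm}
For a Sullivan algebra $\land V$ let $d_0:V\to V$ be the linear part of the differential, and put $\pi(\land V)=H(V,d_0)$. If $R\to S$ is a Sullivan representative of $X\to Y$, we set
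$$K=\ker\big(\pi(R)\to\pi(S)\big)\qquad\mbox{and}\qquad r=\dim K^{\rm odd}.$$
For simply connected spaces of finite type, $r$ is the rank of the connecting homomorphism $\pi_{\rm odd}(Y)\otimes\Q\to\pi_{\rm even}(F)\otimes\Q$ (\cite[\S15(e)]{FHTI}).

\stm{Theorem 1} Suppose $F\to X\to Y$ is an admissible fibration and $\fd F$ is finite. Then $r<\infty$, and:
\begin{enumerate}
\item[(i)] If $r=0$, or if $\T(X)$ is bounded below, then
$$\T(X)\cong\big(\T(Y)\otimes\T(F)\big)[-2r].$$
\item[(ii)] If $r=0$, or if $\G(X)$ is bounded above, then
$$\G(X)\cong\Hom\big(\T(F),\G(Y)\big)[2r].$$
\end{enumerate}

The space $\Hom(\T(F),\G(Y))$ is a completed tensor product of $\G(F)$ and $\G(Y)$. If $\dim H(F)<\infty$ then $\fd F$ is finite and $r=0$ (Proposition 5). Thus (i) contains the formula of \cite{FH}, while (ii) dispenses with the finite type hypotheses on $X$ or $Y$ used there for $\G$. The formal dimension of $F$ is also finite if the algebra $H(F)$ is finitely generated, if the minimal model of $F$ is finitely generated, or if $F$ is Gorenstein.

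\stm{Corollary 1} Let $F\to X\to Y$ be an admissible fibration.
\begin{enumerate}
\item[(i)] If $X$ is Gorenstein and $\fd F$ is finite, then $F$ and $Y$ are Gorenstein and
$$\fd X=\fd Y+\fd F-2r.$$
In particular, if $F$ and $X$ are Gorenstein then so is $Y$.
\item[(ii)] If $F$ and $Y$ are Gorenstein, then either $X$ is Gorenstein, or else $r>0$ and $\fd X=+\infty$.
\end{enumerate}

\pf The space $\Hom(\T(F),\G(Y))$ has dimension one exactly when both $\T(F)$ and $\G(Y)$ do. Now apply Theorem 1(ii). \epf

\stm{Corollary 2} Let $F\to X\to Y$ be an admissible fibration in which at least one of $\T(X)$ and $\T(Y)\otimes\T(F)$ is non-zero and bounded below. Then
$$\T(X)\cong\T(Y)\otimes\T(F)\quad\Longleftrightarrow\quad \fd F\mbox{ is finite and }r=0.$$

\pf Theorem 1 gives $\Leftarrow$. Conversely, if the two spaces are isomorphic then both are non-zero and bounded below, and hence so is $\T(F)$. Theorem 1(i) now gives $\T(X)\cong\T(X)[-2r]$, and comparing lowest degrees yields $r=0$. \epf

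Over other fields we prove a more restricted result, which still covers all admissible fibrations with $\dim H(F)<\infty$.

\stm{Theorem 2} Let $k$ be any field. Suppose $F\to X\to Y$ is admissible, and that $H(F)$ is finitely generated both as an algebra and as an $H(X)$-module. Then
$$\T(X)\cong\T(Y)\otimes\T(F)\qquad\mbox{and}\qquad\G(X)\cong\Hom(\T(F),\G(Y)).$$
Thus $X$ is Gorenstein if and only if $F$ and $Y$ are. If $k$ has positive characteristic and $Y$ is a finite dimensional CW complex, finite generation as a module follows from the other hypotheses.

\vspace{3mm}
The following examples mark the limits of Theorem 1. A fourth, in Section 5, shows that Corollary 1(i) is false in positive characteristic.

\stm{Example 1} In the path fibration of $S^3$ all three spaces are Gorenstein, with $\fd F=-1$, $\fd X=0$, $\fd Y=3$ and $r=1$. So the shift does occur.

\stm{Example 2} In the path fibration of $BSU$ the space $K$ is infinite dimensional and evenly graded. Thus $r=0$, and $\T(F)=0$ by Proposition 3. Since $\T(X)=\Q$, the case $\fd F=-\infty$ has to be excluded.

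\stm{Example 3} Let $M=(S^3\times S^3)\#(S^3\times S^3)$, and let $a,a',b,b'$ be the standard basis of $H^3(M;\mathbb Z)$, with $aa'=bb'$ the top class. Let $E$ be the homotopy fibre of $a:M\to K(\mathbb Z,3)$. Since $M$ is formal, $E$ has the model $H(M)\otimes\land z$ with $dz=a$. A basis of $H^+(E)$ is therefore given by $a'$ and the classes $bz^n$, $b'z^n$, $n\geq0$.

These all have odd degree, so the minimal Lie model of $E$ has zero differential and $E$ is rationally a wedge of spheres. Hence $\T(E)=\T(H(E))$, and this contains $\Q\otimes_{H(E)}H(E)^\vee=H^+(E)^\vee$. It follows that $\fd E=+\infty$. Now consider
$$E\to M\to K(\mathbb Z,3)\qquad\mbox{and}\qquad \mathbb CP^\infty\to E\to M.$$
All the spaces other than $E$ are Gorenstein, so in neither fibration does a product formula hold, with any shift. The first has $r=0$, and shows that the case $\fd F=+\infty$ has to be excluded. The second has $r=1$, and shows that the boundedness hypotheses in Theorem 1 are needed when $r>0$. On the other hand, Theorem 2 applied to the second fibration shows that $E$ is Gorenstein over every field of positive characteristic.

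\vspace{3mm}
Product formulas for $\G$ originate with F\'elix, Halperin and Thomas \cite{gor}. For simply connected spaces of finite type, Murillo \cite{mu1} proves the rational formula in two cases: when $\dim H(F)<\infty$, and when $\dim\pi_*(F)\otimes\Q<\infty$ and $X\to Y$ is surjective in rational homotopy. Both are instances of Theorem 1 with $r=0$. Fibres with finite dimensional cohomology are treated over other fields in \cite{mu2}, and rationally over an arbitrary base in \cite{FH}. When all three spaces are simply connected with finite dimensional rational homotopy, the term $2r$ can be read off from the expression in \cite{gor} for $\fd$ in terms of homotopy groups. For ring spectra, Gorenstein ascent is due to Dwyer, Greenlees and Iyengar \cite[\S8]{DGI}. Greenlees \cite[\S6]{Gr} points out that ascent needs some hypothesis, and proves it for fibres as in Theorem 2 under further assumptions, among them that the base is simply connected with Noetherian cohomology. The proof of Theorem 2 uses his idea of approximating by perfect modules.

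\section{Sullivan extensions and their linear part}

\emph{Sections 1--4 and the Appendix are over $\Q$. Left and right modules over a commutative dga (cdga) are identified by the sign rule.}

\vspace{3mm}
We use freely the basic properties of semifree modules (\cite[\S6]{FHTI}). If $P$ is $A$-semifree, then $P\otimes_A-$ and $\Hom_A(P,-)$ are exact and preserve quasi-isomorphisms. A quasi-isomorphism between semifree modules is a homotopy equivalence, and any two semifree resolutions of a module are homotopy equivalent.

By a \emph{Sullivan extension} we mean a relative Sullivan algebra together with its fibre,
\begin{equation}\label{ext}
R=\land W\longrightarrow S=\land W\otimes\land Z\longrightarrow B=\land Z,
\end{equation}
where $R$ is a Sullivan algebra, $W=W^{\geq1}$ and $Z=Z^{\geq1}$. The space $K$ and the number $r$ are defined as above. An admissible fibration determines such an extension in which $R$, $S$ and $B$ are Sullivan models of $Y$, $X$ and $F$ (\cite[Theorem 5.1]{FHTII}). A space and its Sullivan models have the same $\T$ and $\G$ (\cite[\S1]{FH}). Theorem 1 is therefore a consequence of

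\stm{Theorem 3} Suppose in (\ref{ext}) that $H(B)$ has finite type and $\fd B$ is finite. Then $\dim K<\infty$, and:
\begin{enumerate}
\item[(i)] If $r=0$ or $\T(S)$ is bounded below, then $\T(S)\cong(\T(R)\otimes\T(B))[-2r]$.
\item[(ii)] If $r=0$ or $\G(S)$ is bounded above, then $\G(S)\cong\Hom(\T(B),\G(R))[2r]$.
\end{enumerate}

Call (\ref{ext}) \emph{reduced} if $R$ and $B$ are minimal. In that case
$$d_0(W)=0,\qquad d_0(Z)\subset W\qquad\mbox{and}\qquad K=d_0(Z).$$
Every relative Sullivan algebra is the tensor product of a minimal one and a contractible algebra (\cite[Theorem 14.9]{FHTI}). Divide first by the contractible factor of $R$, and then by that of $R\to S$. This turns any Sullivan extension into a reduced one, without changing $K$ or the quasi-isomorphism types of $R$, $S$ and $B$.

For a Sullivan algebra $A=\land V$ we always use the acyclic closure $\ov A=A\otimes\land\ov V$ of Lemma A.1. It is a semifree resolution of $\Q$, so that
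$$\T(A)=H(A^\vee\otimes_A\ov A)\qquad\mbox{and}\qquad\G(A)=H(\Hom_A(\ov A,A)).$$
For example, if $A=(\land z,0)$ then $d\ov z=z$, and a direct computation gives
\begin{equation}\label{one}
\dim\T(\land z)=1,\quad\mbox{in degree }
\begin{cases}-\deg z&\mbox{if $\deg z$ is odd,}\\ \deg z-1&\mbox{if $\deg z$ is even.}\end{cases}
\end{equation}
For the extension (\ref{ext}), Lemma A.1 shows that $\ov S=(S\otimes_R\ov R)\otimes\land\ov Z$ is semifree over $S\otimes_R\ov R$, and that $\ov S\otimes_{\ov R}\Q=\ov B$. We write
$$\Omega=\Q\otimes_R\ov R=\land\ov W.$$
If the extension is reduced, the differential of $\Q\otimes_S\ov S=\Omega\otimes\land\ov Z$ is given by
\begin{equation}\label{lin}
d\ov w=0\qquad\mbox{and}\qquad d\ov z=-\ov{d_0z}.
\end{equation}

\stm{Lemma 1} If (\ref{ext}) is reduced and $K=0$, there are isomorphisms of $\Omega$-modules
$$H(B^\vee\otimes_S\ov S)\cong\Omega\otimes\T(B)\quad\mbox{and}\quad H(\Hom_S(\ov S,B))\cong\Hom(\Omega,\G(B)).$$

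\pf The cdga $P=B\otimes_S\ov S=\Q\otimes_R\ov S$ is semifree over $B\otimes\Omega$. Since $\ov R\to\ov S$ is a quasi-isomorphism of semifree $R$-modules, $\Omega\to P$ is a quasi-isomorphism. By (\ref{lin}), sending $Z$ and $\ov Z$ to zero defines a cdga morphism $P\to\Omega$. This is a left inverse to $\Omega\to P$, and so it is also a quasi-isomorphism.

Thus $P$ and $\ov B\otimes\Omega$ are both $(B\otimes\Omega)$-semifree resolutions of $\Omega$, with $B$ acting through its augmentation. Hence they are homotopy equivalent over $B\otimes\Omega$. Apply $B^\vee\otimes_B-$ and $\Hom_B(-,B)$. \epf

\section{A criterion for the product formulas}

\stm{Proposition 1} Suppose in (\ref{ext}) that $H(B)$ has finite type and that $H(B^\vee\otimes_S\ov S)$ is bounded below. Then
\begin{equation}\label{prod}
\T(S)\cong\T(R)\otimes\T(B)\qquad\mbox{and}\qquad\G(S)\cong\Hom(\T(B),\G(R)).
\end{equation}

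\pf For an $R$-module $M$ put
$$\Phi(M)=\Hom_R(S,M)\otimes_S\ov S.$$
This is an $\ov S$-module, and hence an $\ov R$-module. The functor $\Phi$ is exact and preserves quasi-isomorphisms. Moreover
$$\Phi(\Q)=B^\vee\otimes_S\ov S\qquad\mbox{and}\qquad H\Phi(R^\vee)=\T(S).$$
We shall show, in the manner of the Eilenberg--Watts theorem, that a completion of $\Phi$ is a tensor product functor. Fix $n$ with $H^{<-n}\Phi(\Q)=0$.

\vspace{2mm}\noindent\emph{Step 1: The completion.} If $M$ is concentrated in a single degree $p$, then $\Hom_R(S,M)=\Hom(B,M)$. As $H(B)$ has finite type, $M\otimes B^\vee\to\Hom(B,M)$ is a quasi-isomorphism. For such $M$ we therefore have
\begin{equation}\label{single}
M\otimes\Phi(\Q)\stackrel{\simeq}{\longrightarrow}\Phi(M)\qquad\mbox{and}\qquad H^{<p-n}\Phi(M)=0.
\end{equation}
For arbitrary $M$ set $M_p=M/M^{>p}$ and
$$\widehat\Phi(M)=\varprojlim_p\Phi(M_p).$$
If $M$ is bounded above, $\widehat\Phi(M)=\Phi(M)$. The maps $\Phi(M_p)\to\Phi(M_{p-1})$ are surjective, with kernel $\Phi(M^p)$. It follows that $\widehat\Phi$ is exact. By (\ref{single}) the cohomology of this tower is eventually constant in each degree, and so
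\begin{equation}\label{stable}
H^i\widehat\Phi(M)\stackrel{\cong}{\longrightarrow}H^i\Phi(M_p),\qquad p>i+n.
\end{equation}
The range here does not depend on $M$. This has two consequences.

(a) \emph{$H\widehat\Phi$ commutes with direct limits of modules concentrated in degrees $\geq0$.} Indeed, $M\mapsto H\Phi(M_p)$ does so, by (\ref{single}), the five lemma and induction on $p$.

(b) \emph{If $H(M)=0$ then $H\widehat\Phi(M)=0$.} Indeed, a complement $C$ of $d(M^{p-1})$ in $M^p$ is a submodule of $M_p$, and $C\to M_p$ is a quasi-isomorphism. By (\ref{single}), $H^i\Phi(M_p)=0$ for $p>i+n$.

\vspace{2mm}\noindent\emph{Step 2: A comparison map.} Put $T=H\widehat\Phi(R)$. A choice of representing cocycles extends to a morphism of $\ov R$-modules
$$\sigma:\ov R\otimes T\to\widehat\Phi(R),$$
which is a quasi-isomorphism because $H(\ov R)=\Q$. An element $m\in M^j$ defines $R$-linear maps $R_{p-j}\to M_p$ with $1\mapsto m$, and hence a map $m_*:\widehat\Phi(R)\to\widehat\Phi(M)$. The rule $m\otimes\xi\mapsto m_*\sigma(\xi)$ is then a natural morphism of $\ov R$-modules
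$$\theta_M:M\otimes_R\ov R\otimes T\longrightarrow\widehat\Phi(M),$$
and $\theta_R=\sigma$.

Both sides are exact in $M$, and $\theta$ is a quasi-isomorphism for each shift of $R$. By (a) and the five lemma it is a quasi-isomorphism for every semifree module with generators in degrees $\geq0$, and in particular for $\ov R$. Applying (b) to the kernel of $\ov R\to\Q$, we conclude that
$$\theta_\Q:\Omega\otimes T\longrightarrow B^\vee\otimes_S\ov S$$
is a quasi-isomorphism.

By (\ref{single}) and exactness, so is $\theta_M$ for every $M$ concentrated in finitely many degrees. An element of degree $i$ in $\Hom_R(S,R^\vee)$ takes its values in $(R^\vee)^{\geq i}$, and so $\Phi(R^\vee)$ is the union of the $\Phi((R^\vee)^{\geq i})$. Hence $\theta_{R^\vee}$ is a quasi-isomorphism; that is,
$$\T(R)\otimes T\cong\T(S).$$

\vspace{2mm}\noindent\emph{Step 3: $T\cong\T(B)$.} Since $\ov S$ is semifree over $S\otimes_R\ov R$, the $\Omega$-module $B^\vee\otimes_S\ov S$ has an exhaustive increasing filtration, starting at zero, whose quotients are direct sums of shifts of $B^\vee\otimes\Omega$. Refining it by the cocycles of $B^\vee$ shows that this module is $\Omega$-semifree. Thus $\theta_\Q$ is an $\Omega$-homotopy equivalence. Applying $-\otimes_\Omega\Q$ gives $T\cong H(B^\vee\otimes_B\ov B)=\T(B)$.

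\vspace{2mm}\noindent\emph{Step 4: The formula for $\G$.} Suppose $M$ is concentrated in finitely many degrees. Then it is an $R_p$-module for large $p$, and evaluation is a morphism of $S$-modules
$$S\otimes_RM\to\Hom_R(\Hom_R(S,R_p),M).$$
Apply $\Hom_S(\ov S,-)$, and then compose with the map induced by $\ov R\otimes T\stackrel{\sigma}{\to}\widehat\Phi(R)\to\Phi(R_p)$. The result,
$$\eta_M:\Hom_S(\ov S,S\otimes_RM)\to\Hom_R(\Phi(R_p),M)\to\Hom_R(\ov R\otimes T,M),$$
is natural in $M$ and independent of $p$.

If $M$ is concentrated in one degree we may take $p=0$. The first arrow is then induced by $B\otimes M\to\Hom(B^\vee,M)$, which is a quasi-isomorphism because $H(B)$ has finite type. The second arrow is $\Hom(\theta_\Q,M)$. Thus $\eta_M$ is a quasi-isomorphism, and by exactness so is each $\eta_{R_p}$.

The $\eta_{R_p}$ form a morphism of towers of surjections, so their inverse limit is a quasi-isomorphism. Since $R=\varprojlim R_p$ and $S=\varprojlim S\otimes_RR_p$, this limit is a map
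$$\Hom_S(\ov S,S)\stackrel{\simeq}{\longrightarrow}\Hom(T,\Hom_R(\ov R,R)).$$
Together with Step 3 this completes the proof. \epf

\stm{Proposition 2} The formulas (\ref{prod}) hold in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim H(B)<\infty$;
\item[(ii)] $K=0$, $H(B)$ has finite type, and $\T(B)$ is bounded below.
\end{enumerate}

\pf In case (i), $H(B^\vee)$ is bounded below. So is $H(B^\vee\otimes_S\ov S)$, because $\ov S$ is $S$-semifree on generators of degree $\geq0$. In case (ii) we may suppose the extension reduced, and then $H(B^\vee\otimes_S\ov S)\cong\Omega\otimes\T(B)$ by Lemma 1. In both cases Proposition 1 applies. \epf

The formula for $\T$ in case (i) is that of \cite[Theorem 4]{FH}.

\section{Proof of Theorem 3}

We first show that $K$ is finite dimensional. We then treat a single even generator, which is where the shift arises. Finally, a pullback reduces the general case to a finite sequence of extensions by one generator.

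The first step is an analogue of the finiteness theorem for rational Gottlieb groups in \cite{LS}, with the condition $\T\neq0$ in place of finite category.

\stm{Proposition 3} If $\dim K=\infty$ in (\ref{ext}), then $\T(B)=0$.

\pf We may suppose the extension reduced. Let $A=S\otimes_R\ov R=S\otimes\land\ov W$. The projection $A\to B$ is a quasi-isomorphism, $\ov S$ is $A$-semifree, and $B\otimes_A\ov S=\ov B$. Therefore $\T(B)\cong H(A^\vee\otimes_A\ov S)$.

Now $A^\vee$ is the increasing union of the submodules $(A/S^{>p}A)^\vee$, $p\geq-1$. The successive quotients are the modules $N=(S^p\otimes\Omega)^\vee$, which have zero differential and are annihilated by $S^+$. So it is enough to prove that each
$$C=N\otimes_A\ov S=N\otimes\land\ov Z$$
is acyclic. This is a module over $\Omega\otimes\land\ov Z$, and its differential is given by (\ref{lin}).

Let $\xi\in C$ be a cocycle. There are a finite dimensional graded subspace $Z'\subset Z$ and an integer $m\geq1$ with $\xi\in N^{>-m}\otimes\land\ov{Z'}$. Let $C'$ be the subcomplex $N\otimes\land\ov{Z'}$. Since $d_0(Z)$ is infinite dimensional, there are homogeneous $z_1,\dots,z_m\in Z$ for which the elements $e_i=d\ov z_i\in\ov W$ are linearly independent modulo $d(\ov{Z'})$. Note that $\deg e_i=\deg z_i\geq1$.

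Choose homogeneous linear forms $\partial_i$ on $\ov W$ which vanish on $d(\ov{Z'})$ and satisfy $\partial_ie_j=\delta_{ij}$, and extend them to derivations of $\Omega$. Their transposes act in $N$, and so give operators $\iota_i$ in $C'$. For $\ov w\in\ov W$ the graded commutator of $\iota_i$ with multiplication by $\ov w$ is $\pm\partial_i\ov w$. Thus in $C'$ we have
$$[d,\iota_i]=0,\qquad[d,e_i]=0\qquad\mbox{and}\qquad[\iota_i,e_j]=\pm\delta_{ij}.$$
If $\zeta\in C'$ is a cocycle, then $e_i\iota_i\zeta=d(\ov z_i\cdot\iota_i\zeta)$ is a coboundary in $C$. Hence $\zeta$ is cohomologous in $C$ to $\pm\iota_ie_i\zeta$, which is again a cocycle of $C'$. Iterating, we find that $\xi$ is cohomologous to
$$\pm(\iota_me_m)\cdots(\iota_1e_1)\,\xi=\pm\,\iota_m\cdots\iota_1\,e_m\cdots e_1\,\xi.$$
This is zero, since $e_m\cdots e_1N^{>-m}\subset N^{>0}=0$. \epf

\stm{Proposition 4} Let $A\to A'=A\otimes\land z\to\land z$ be a Sullivan extension in which $\deg z$ is even and $\pi(A)\to\pi(A')$ is not injective.
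\begin{enumerate}
\item[(i)] If $\T(A')$ is bounded below, then $\T(A')\cong(\T(A)\otimes\T(\land z))[-2]$.
\item[(ii)] If $\G(A')$ is bounded above, then $\G(A')\cong\Hom(\T(\land z),\G(A))[2]$.
\end{enumerate}

\pf Put $q=\deg z+1\geq3$. Let $R=(\land y,0)$ with $\deg y=q$, and map $R$ to $A$ by $y\mapsto dz$. The kernel of $\pi(A)\to\pi(A')$ is spanned by the class of $d_0z$, so $\pi(R)\to\pi(A)$ is injective. A minimal relative model $S\stackrel{\simeq}{\to}A$ of $R\to A$ (\cite[\S14]{FHTI}) therefore gives a reduced extension $R\to S\to B$ with $K=0$. Here $\ov R=\land(y,t)$ with $t=\ov y$ and $dt=y$, and
$$A'\cong A\otimes_R\ov R\stackrel{\simeq}{\longleftarrow}S\otimes_R\ov R\stackrel{\simeq}{\longrightarrow}B.$$
By (\ref{one}), $\T(\land z)$ lies in degree $q-2$. So we have to show that $\T(S)\cong\T(B)[q]$ in case (i), and that $\G(S)\cong\G(B)[-q]$ in case (ii). As $H(B)$ need not have finite type, we argue directly.

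Let $C=S^\vee\otimes_S\ov S$ in case (i), and $C=\Hom_S(\ov S,S)$ in case (ii). In either case $C$ is an $\ov R$-module, and multiplication by $y$ is a bijection $C/yC\to yC$. Writing $N=H(C/yC)$ we obtain an exact sequence
$$\cdots\longrightarrow N^{i-q}\stackrel{y}{\longrightarrow}H^i(C)\longrightarrow N^i\stackrel{\delta}{\longrightarrow}N^{i+1-q}\longrightarrow\cdots,$$
where $\delta[c]=[c']$ if $dc=yc'$. Since $d(tc)=y(c+tc')$, the operators $t$ and $\delta$ in $N$ satisfy
$$\delta t-t\delta=1.$$

In case (i), $yC=B^\vee\otimes_S\ov S$, and Lemma 1 gives an isomorphism of $\Q[t]$-modules $N\cong\Q[t]\otimes\T(B)[q]$. This is bounded below and $\delta$ has negative degree, so $\delta$ is locally nilpotent. By Lemma A.2, $\delta$ is surjective and $\ker\delta\cong N/tN$. Thus $H(C)\cong\ker\delta\cong\T(B)[q]$.

In case (ii), $C/yC=\Hom_S(\ov S,B)$, and Lemma 1 gives an isomorphism of $\Q[t]$-modules $N\cong\Hom(\Q[t],\G(B))$. This is bounded above, so $t$ is locally nilpotent. By Lemma A.2, $\delta$ is injective and $N/\delta N\cong\ker t\cong\G(B)$. Thus $H(C)\cong\G(B)[-q]$. \epf

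\pf[proof of Theorem 3] We may suppose the extension reduced. Since $\T(B)\neq0$, Proposition 3 shows that $K=d_0(Z)$ is finite dimensional. By the Sullivan condition there are then linearly independent homogeneous elements $z_1,\dots,z_m\in Z$ such that
$$dz_i\in R\otimes\land(z_1,\dots,z_{i-1})\qquad\mbox{and}\qquad K=\mbox{span}(d_0z_1,\dots,d_0z_m).$$
Put
$$S(i)=R\otimes\land(z_1,\dots,z_i),\qquad S'=S(m)\qquad\mbox{and}\qquad L=\bigotimes_{i=1}^m\T(\land z_i).$$
By (\ref{one}), $\dim L=1$. We compute the invariants of the Sullivan algebra $S'\otimes_RS$ in two ways.

In $S'$, and in each $S(i)\otimes_RS$, the image of $d_0$ is the same subspace $K\subset W$. Hence $\pi$ carries each of the inclusions
$$S'\to S'\otimes_RS\qquad\mbox{and}\qquad S(i-1)\otimes_RS\to S(i)\otimes_RS$$
to an injection. These are Sullivan extensions with fibres $B$ and $\land z_i$ respectively, so Proposition 2(ii) applies to all of them. Since $S(0)\otimes_RS=S$, we obtain
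\begin{equation}\label{cross}
\begin{gathered}
\T(S)\otimes L\cong\T(S'\otimes_RS)\cong\T(S')\otimes\T(B),\\
\Hom(L,\G(S))\cong\G(S'\otimes_RS)\cong\Hom(\T(B),\G(S')).
\end{gathered}
\end{equation}
Recall that $\T(B)\neq0$. It follows that if $\T(S)$ is bounded below then so is $\T(S')$, and that if $\G(S)$ is bounded above then so is $\G(S')$.

Next consider $R=S(0)\subset\dots\subset S(m)=S'$. The map $\pi(S(i-1))\to\pi(S(i))$ fails to be injective exactly when $d_0z_i$ is not in the span of $d_0z_1,\dots,d_0z_{i-1}$. Call $i$ \emph{exceptional} if this happens and $\deg z_i$ is even. There are $\dim K^{\rm odd}=r$ exceptional indices.

If $i$ is not exceptional, one of the two cases of Proposition 2 gives
$$\T(S(i))\cong\T(S(i-1))\otimes\T(\land z_i).$$
If $i$ is exceptional and $\T(S(i))$ is bounded below, Proposition 4 gives the same formula with the shift $[-2]$. In both situations $\T(S(i-1))$ is a shift of $\T(S(i))$, so boundedness passes from $i$ to $i-1$. Under either hypothesis of (i), descending induction on $i$ now yields
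$$\T(S')\cong(\T(R)\otimes L)[-2r].$$
In the same way, under either hypothesis of (ii),
$$\G(S')\cong\Hom(L,\G(R))[2r].$$
Substitute these in (\ref{cross}) and cancel the one dimensional space $L$. \epf

\section{Fibres of finite formal dimension}

Here we verify the assertions made after Theorem 1. In the simply connected case, the statements about $\fd$ in (i) and (iii) go back to \cite{gor}.

\stm{Proposition 5} A Sullivan algebra $B$ has finite formal dimension if
\begin{enumerate}
\item[(i)] $\dim H(B)<\infty$, or
\item[(ii)] $H(B)$ is a finitely generated algebra, or
\item[(iii)] $\dim\pi(B)<\infty$.
\end{enumerate}
In case (i), every Sullivan extension with fibre $B$ has $r=0$.

\pf In each case $H(B)$ has finite type, so we must show that $\T(B)$ is non-zero and bounded below.

(i) Let $n$ be the top degree of $H(B)$. Both $\ov B$ and $\ov B/B$ are semifree on generators of degree $\geq0$, so their tensor products with $B^\vee$ have no cohomology below degree $-n$. Hence $\T(B)^{<-n}=0$, and $H^{-n}(B^\vee)$ injects in $\T(B)$.

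(ii) Choose a morphism $P\to B$ from a polynomial algebra on finitely many cocycles of positive even degree, such that $H(B)$ is a finite $P$-module. Let $P\otimes\land V\stackrel{\simeq}{\to}B$ be a relative Sullivan model. Since $H(B)$ has a finite free resolution over $P$, the space $H(\land V)=\Tor^P(\Q,B)$ is finite dimensional. By Proposition 2(i), $\T(B)\cong\T(P)\otimes\T(\land V)$. Now apply (iii) to $P$ and (i) to $\land V$.

(iii) The minimal model of $B$ is obtained from $\Q$ by finitely many extensions by one generator, each with $K=0$. By Proposition 2(ii) and (\ref{one}), $\dim\T(B)=1$.

Finally, suppose $\dim H(B)<\infty$, and that a reduced extension with fibre $B$ has $K^q\neq0$ for some odd $q$. Since $\land W$ is minimal, a linear form on $W^q$ which is non-zero on $K^q$ defines a cdga morphism $\land W\to(\land y,0)$, $\deg y=q$. The induced extension $\land y\to A\to B$ has $r=1$ and $\dim H(A)<\infty$. By (i), $\T(A)$ is non-zero and bounded below. But Proposition 2(i) and Theorem 3(i) together give $\T(A)\cong\T(A)[-2]$, which is impossible. \epf

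\section{Other ground fields}

\emph{Now $k$ is an arbitrary field.}

\pf[proof of Theorem 2] Regard $R=C^*(Y)$, $S=C^*(X)$ and $B=C^*(F)$ as $E_\infty$-algebras over $k$. In this proof all tensor products, Hom's, limits and colimits are derived.

For a local system $\mathcal L$ of complexes on $Y$ (a functor from the fundamental $\infty$-groupoid of $Y$ to complexes), let $\Gamma\mathcal L$ be its limit and $\mathcal L_*$ its value at the base point. Then $\Gamma\mathcal L$ is an $R$-module, and there is a natural map $k\otimes_R\Gamma\mathcal L\to\mathcal L_*$. If $H(\mathcal L_*)$ is finite dimensional and $\pi_1(Y)$ acts nilpotently in it, then $\mathcal L$ is a finite iterated extension of shifts of the constant system $k$. In that case $\Gamma\mathcal L$ is a perfect $R$-module and the natural map is an equivalence.

Let $\mathcal C$ be the system of cochains on the fibres, so that $\Gamma\mathcal C=S$. The preceding remark applies to each truncation $\tau^{\leq n}\mathcal C$. Moreover $S=\varinjlim\Gamma\tau^{\leq n}\mathcal C$, because $\Gamma\tau^{>n}\mathcal C$ has cohomology only in degrees $>n$. Therefore $k\otimes_RS\simeq B$.

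By hypothesis there are $x_1,\dots,x_c\in H(S)$, of positive even degree, such that $H(B)$ is a finite module over $k[x_1,\dots,x_c]$. Let $L_n$ be the tensor product over $S$ of the cones on multiplication by $x_1^n,\dots,x_c^n$. These Koszul complexes form a tower $\cdots\to L_2\to L_1$ of $S$-modules under $S$. The cofibre of $S\to L_n$ is a finite iterated extension of free $S$-modules on generators of degree $\geq2n-1$. Consequently
$$S\simeq\varprojlim L_n,\qquad S^\vee\simeq\varinjlim L_n^\vee\qquad\mbox{and}\qquad B^\vee\simeq\varinjlim(k\otimes_RL_n)^\vee.$$
The space $H(B\otimes_SL_n)$ is finite over $k[x_1,\dots,x_c]$ and is annihilated by each $x_i^{2n}$, so it is finite dimensional. The exact sequences of the cones show that $\pi_1(Y)$ acts nilpotently in it. Hence $L_n\simeq\Gamma(\mathcal C\otimes_SL_n)$ is a perfect $R$-module.

It follows that the $S$-module $\omega=\varinjlim\Hom_R(L_n,R)$ satisfies
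$$\Hom_R(\omega,R)\simeq S,\qquad\omega\otimes_RR^\vee\simeq S^\vee\qquad\mbox{and}\qquad\omega\otimes_Rk\simeq B^\vee.$$
The first two are equivalences of $S$-modules, and the third is one of $B$-modules. Put $T=k\otimes_S\omega$. Then $R$ acts in $T$ through its augmentation, and
$$T\simeq k\otimes_B(\omega\otimes_Rk)\simeq k\otimes_BB^\vee,$$
so that $H(T)=\T(F)$. The two formulas now follow from
$$k\otimes_SS^\vee\simeq T\otimes_RR^\vee\simeq T\otimes(k\otimes_RR^\vee)$$
and
$$\Hom_S(k,S)\simeq\Hom_R(T,R)\simeq\Hom(T,\Hom_R(k,R)).$$

For the last assertion we may take $k=\mathbb F_p$, since $H(F)$ has finite type. Then $\pi_1(Y)$ acts in the finitely generated algebra $H(F)$ through a finite group. So $H(F)$ is a finite module over a subalgebra generated by finitely many invariant classes $u_j$ of even degree. In each term of the Serre spectral sequence, the $p$th power of an even class is a cocycle. As $Y$ is finite dimensional only finitely many differentials are non-zero, and so for some $e$ all the $u_j^{p^e}$ are in the image of $H(X)$. Thus $H(F)$ is finite over $H(X)$. \epf

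\stm{Example 4} Let $k=\mathbb F_p$, and consider the path fibration of $Y=K(\mathbb Z,3)$. The fibre $\mathbb CP^\infty$ and the total space are Gorenstein, but $\T(Y)=0$.

Indeed, by the computations of Cartan and Serre, $H=H(Y)$ is a tensor product of polynomial and exterior algebras, with infinitely many polynomial generators. The space $\T(H)$ is the direct limit of the $\Tor^{H'}(k,H^\vee)$, where $H'$ runs over the subalgebras on finitely many of the generators. Multiplication in $H^\vee$ by a polynomial generator $x\notin H'$ has an $H'$-linear right inverse. So $x$ acts surjectively in $\Tor^{H'}(k,H^\vee)$, while it acts by zero in $\T(H)$. Hence $\T(H)=0$, and the Eilenberg--Moore spectral sequence gives $\T(Y)=0$.

\section{Appendix: Two algebraic lemmas}

The first lemma is the standard model for a path space (cf.\ \cite[\S15(c)]{FHTI}). We include the argument because we need it for Sullivan algebras that may be neither minimal nor simply connected.

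\stm{Lemma A.1} Let $A=\land V$ be a Sullivan algebra, and put $\ov V=V[1]$. There is an augmented cdga $\ov A=A\otimes\land\ov V$, containing $A$, with the following properties.
\begin{enumerate}
\item[(i)] $H(\ov A)=\Q$, and $\ov A$ is natural for morphisms $\land V\to\land V'$ which carry $V$ into $V'$.
\item[(ii)] Suppose $0=V(0)\subset V(1)\subset\cdots$ exhausts $V$ and $dV(j)\subset\land V(j-1)$. Then $d\ov v-v\in\land V(j-1)\otimes\land\ov{V(j-1)}$ for $v\in V(j)$. In particular, $\ov A$ is $A$-semifree.
\item[(iii)] The differential in $\Q\otimes_A\ov A=\land\ov V$ is given by $d\ov v=-\ov{d_0v}$.
\end{enumerate}

\pf Let $I=A\otimes\land(\ov V\oplus\widehat V)$, with $\widehat V\cong V$ and $d\ov v=\widehat v$. Let $s$ be the derivation with $sv=\ov v$ and $s\ov v=s\widehat v=0$. The derivation $\gamma=ds+sd$ vanishes on $\ov V$ and $\widehat V$, and $\gamma v=\widehat v+s\,dv$. By the Sullivan condition $\gamma$ is locally nilpotent, and so $e^\gamma$ is a cdga automorphism of $I$.

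Put $\ov A=I/(V)=\land(\ov V\oplus\widehat V)$, and let $\lambda:A\to\ov A$ be induced by $e^\gamma$. Then (i) is clear. For $v\in V(j)$,
$$\lambda(v)-\widehat v\in\land\big(\ov{V(j-1)}\oplus\widehat{V(j-1)}\big).$$
By induction on $j$, $\lambda$ identifies $A\otimes\land\ov V$ with $\ov A$, and (ii) holds.

For (iii), give $J=A\otimes\land\ov V$ the differential $d\ov v=-s\,dv$, so that $ds+sd=0$ in $J$. The morphism $I\to J$ which fixes $V$ and $\ov V$ and sends $\widehat v$ to $-s\,dv$ commutes with $d$ and $s$. It therefore sends $e^\gamma v$ to $v$. Dividing by $(V)$ gives a cdga morphism $\ov A\to J/(V)$ which fixes $\ov V$ and vanishes on $\lambda(V)$. This identifies $\Q\otimes_A\ov A$ with $J/(V)$, where $d\ov v=-\ov{d_0v}$. \epf

The second lemma is the one variable case of Kashiwara's lemma on modules over the Weyl algebra.

\stm{Lemma A.2} Let $a$ and $b$ be operators in a rational vector space $N$ with $ab-ba=\pm1$, and suppose $a$ is locally nilpotent. Then $\Q[b]\otimes\ker a\to N$ is an isomorphism. In particular, $a$ is surjective, $b$ is injective, and $\ker a\cong N/bN$.

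\pf For $v\in\ker a$ we have $ab^jv=\pm jb^{j-1}v$. Applying powers of $a$ shows that the map is injective, and the same identity shows that its image $N'$ satisfies $aN'=N'$. Suppose by induction that $\ker a^j\subset N'$, and let $x\in\ker a^{j+1}$. Then $ax\in N'$, so $ax=ax'$ for some $x'\in N'$. Thus $x\in x'+\ker a\subset N'$. \epf

\end{document}
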